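\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of stability for non-trivial\\ $d$-wise intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets is \textit{$d$-wise intersecting} if every $d$ distinct members share a point, and \textit{non-trivial} if no point belongs to all members. Confirming a conjecture of Hilton and Milner, O'Neill and Verstra\"ete determined the largest such families of $k$-subsets of $[n]$ for large $n$, and gave a stability theorem. We give a short, self-contained proof of both results for $n\geq k^5$. We find a single $d$-set of which each member omits at most one point, and sort the members by the point they omit. The stability statement as first formulated is false when $d=2$ and $k\geq 5$, and in that case the same proof gives the sharp correction.
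\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$, and let $\binom{X}{k}$ denote the family of $k$-subsets of $X$. Erd\H{o}s, Ko and Rado~\cite{EKR} showed that when $n\geq 2k$, no intersecting family in $\binom{[n]}{k}$ is larger than the family of all $k$-sets through a fixed point. Hilton and Milner~\cite{HM} found the corresponding maximum for \textit{non-trivial} families, those with $\bigcap\F=\emptyset$.

\begin{thm}[Hilton--Milner]\label{thm:HM}
For $k\geq 3$ and $n>2k$, a non-trivial intersecting family in $\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members.
\end{thm}

They also considered \textit{$d$-wise intersecting} families, in which every $d$ distinct members share a point. Their conjecture was that for large $n$, the largest non-trivial example is one of
\begin{align*}
\A(k,d)&=\{F\in\tbinom{[n]}{k}: |F\cap[d+1]|\geq d\},\\
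\HM(k,d)&=\{F\in\tbinom{[n]}{k}: [d-1]\subseteq F,\ F\cap[d,k+1]\neq\emptyset\}\cup\{[k+1]\setminus\{i\}: i\in[d-1]\}.
\end{align*}
O'Neill and Verstra\"ete~\cite{OV} proved this, together with a stability theorem involving the family
\begin{align*}
\B(k,d)={}&\{F\in\tbinom{[n]}{k}: [d-1]\subseteq F,\ F\cap[d,k]\neq\emptyset\}\\
&\cup\{([k]\setminus\{i\})\cup\{y\}: i\in[d-1],\ y\in[k+1,n]\}.
\end{align*}
For $d=2$ we also need the following intersecting families, studied by Han and Kohayakawa~\cite{HK}. For $1\leq c\leq k-1$, let
\begin{align*}
\J_c(k)={}&\{F\in\tbinom{[n]}{k}: 1\in F,\text{ and either }F\cap[2,k]\neq\emptyset\text{ or }[k+1,k+c]\subseteq F\}\\
&\cup\{[2,k]\cup\{y\}: y\in[k+1,k+c]\},
\end{align*}
so that $\J_1(k)=\HM(k,2)$. Containment in any of these families is always meant up to a permutation of $[n]$. The purpose of this paper is to give a simple proof of the following theorem.

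\begin{thm}\label{thm:main}
Let $2\leq d<k$ and $n\geq k^5$, and let $\F\subseteq\binom{[n]}{k}$ be non-trivial and $d$-wise intersecting. Then
\[ |\F|\leq\max\{|\HM(k,d)|,|\A(k,d)|\}, \]
with equality only if $\F$ is isomorphic to $\HM(k,d)$ or $\A(k,d)$. Moreover:
\begin{enumerate}
\item[\textup{(i)}] If $2d\geq k$ and $|\F|>\min\{|\HM(k,d)|,|\A(k,d)|\}$, then $\F\subseteq\HM(k,d)$ or $\F\subseteq\A(k,d)$.
\item[\textup{(ii)}] If $2d<k$, $d\geq 3$ and $|\F|>|\B(k,d)|$, then $\F\subseteq\HM(k,d)$.
\item[\textup{(iii)}] If $2d<k$, $d=2$ and $|\F|>|\B(k,2)|$, then $\F\subseteq\J_c(k)$ for some $c\in[k-1]$. If also $|\F|>|\J_2(k)|$, then $\F\subseteq\HM(k,2)$.
\end{enumerate}
\end{thm}

This is the main theorem of~\cite{OV}, with $k^5$ in place of a doubly exponential threshold, and with one necessary correction. The November 2019 version of~\cite{OV} asserts (ii) for $d=2$ as well, but $\J_2(k)$ is a counterexample for every $k\geq5$; see Section~\ref{sec:sizes}. The later papers~\cite{CLLW,ZF} state the stability theorem only for $d\geq 3$.

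Several proofs are known. The original one rests on F\"uredi's intersection semilattice theorem. Zhang and Feng~\cite{ZF} obtained a finer classification using the sunflower lemma. Balogh and Linz~\cite{BL} deduced the upper bound, without stability, from theorems of Ahlswede and Khachatrian (see~\cite{AK}). Cao, Lu, Lv and Wang~\cite{CLLW} deduced stability from the classification of large $t$-intersecting families by Cao, Lv and Wang~\cite{CLW}, which Wen and Lv~\cite{WL} have recently extended. The arguments in~\cite{OV,ZF,CLW} share an outline. They attach to $\F$ a whole collection of $d$-sets (cores of Delta systems, or minimum covers), prove that this collection is $(d-1)$-intersecting, classify such collections, and recover $\F$ in each case.

Our proof needs only one $d$-set, so the analysis of this collection disappears. That $d$-set splits $\F$ into the members containing it and $d$ non-empty cross-intersecting families. Either these $d$ families have a common point, which gives $\A(k,d)$, or all but one of them are negligible, and then the structure of $\F$ can be read off. We use no Delta systems, no shifting, no passage to a maximal family and no external theorem. For $d=2$, the link with non-empty cross-intersecting families is classical~\cite{HM,FF}. Other borrowed ideas are credited where they occur.

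Section~\ref{sec:prelim} fixes notation and compares the sizes of the families above. Section~\ref{sec:method} contains the structural argument, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on $2\leq d<k$ and $n\geq k^5$, and $\F\subseteq\binom{[n]}{k}$ is non-trivial and $d$-wise intersecting.

\subsection{Basic Properties}

We measure all sizes against $N=\binom{n-d}{k-d}$, noting that $N\geq n-d\geq d$. For $0\leq j\leq k-d$, the number of $k$-subsets of $[n]$ containing a given $(d+j)$-set is
\begin{equation}\label{eq:count}
\binom{n-d-j}{k-d-j}\leq\Big(\frac kn\Big)^jN\leq k^{-4j}N.
\end{equation}
The following observation appears in~\cite{OV}, and is traced back to~\cite{FT} in~\cite{BL}.

\begin{lemma}\label{lemma:pairs}
If $|\F|\geq d$, then $|F\cap F'|\geq d-1$ for all $F,F'\in\F$.
\end{lemma}

\begin{proof}
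Otherwise take $F$, $F'$ and, for each point of $F\cap F'$, a member omitting that point. These are at most $d$ members with no common point. Extending them to $d$ distinct members gives a contradiction.
\end{proof}

\subsection{Sizes of the Extremal Families}\label{sec:sizes}

The next lemma is needed only to match the structure we find with the thresholds in Theorem~\ref{thm:main}. We omit the parameters $k,d$ when they are clear.

\begin{lemma}\label{lemma:sizes}
The following hold.
\begin{enumerate}
\item[\textup{(a)}] Both $|\HM|$ and $|\B|$ exceed $(k-d+\frac12)N$.
\item[\textup{(b)}] If $k=d+1$, then $\B=\A$. If $k\geq d+2$, then $|\B|<|\HM|$.
\item[\textup{(c)}] If $2d<k$, then $|\A|<|\B|$. If $2d\geq k$, then $|\B|\leq|\A|$.
\item[\textup{(d)}] For $d=2$, we have $|\HM|=|\J_1|>|\J_2|>\dots>|\J_{k-1}|$, and $|\J_2|>|\B|$ if and only if $k\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
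Both $\HM$ and $\B$ include every $k$-set containing $[d-1]\cup\{x\}$ for some $x\in[d,k]$. By inclusion-exclusion and~\eqref{eq:count}, there are at least $(k-d+1)N-\binom k2k^{-4}N$ such sets. This gives (a).

Put $b_i=\binom{n-i}{k-d}$ and $R=(d-1)(n-k)$. Exactly $b_i$ of the $k$-sets containing $[d-1]$ have $i$ as their next smallest element, and so
\[ |\B|=b_d+\dots+b_k+R,\qquad |\HM|=b_d+\dots+b_{k+1}+d-1. \]
Also $|\A|=b_d+d\,b_{d+1}$. Since $n\geq k^5$,
\begin{equation}\label{eq:quad}
\binom mr\geq\binom m2\geq\frac{n^2}{8}>R\qquad\text{whenever } m\geq n-k-2\text{ and }2\leq r\leq k.
\end{equation}
If $k=d+1$, then $\B=\A$ by definition. Otherwise $b_{k+1}>R$ by~\eqref{eq:quad}. This gives (b).

If $2d<k$, then $|\A|\leq(d+1)N\leq(k-d)N<|\B|$ by (a). If $d+2\leq k<2d$, then $|\A|-|\B|\geq b_{d+1}-R>0$. If $k=2d$, then
\[ |\A|-|\B|\geq b_{d+1}-b_{d+2}-R=\binom{n-d-2}{d-1}-R, \]
which is zero for $d=2$ and positive for $d\geq3$ by~\eqref{eq:quad}. Together with (b), this gives (c).

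For $d=2$, we have $|\J_c|=|\B|+\binom{n-k-c}{k-1-c}-(n-k-c)$. Hence $|\J_c|-|\J_{c+1}|=\binom{n-k-c-1}{k-1-c}-1>0$ for $c\leq k-2$. Finally, $|\J_2|-|\B|=\binom{n-k-2}{k-3}-(n-k-2)$ is negative for $k=3$, zero for $k=4$, and positive for $k\geq5$ by~\eqref{eq:quad}.
\end{proof}

Every point is omitted by at least two members of $\J_2(k)$, whereas the point $1$ is omitted by only one member of $\HM(k,2)$. So $\J_2(k)$ is non-trivial and lies in no copy of $\HM(k,2)$. By Lemma~\ref{lemma:sizes}(d), part (ii) of Theorem~\ref{thm:main} therefore fails for $d=2$, and the threshold $|\J_2(k)|$ in part (iii) is best possible.

\section{Reduction to cross-intersecting families}\label{sec:method}

In this section we prove two counting lemmas, and then use them to describe every $\F$ with more than $(k-d+\frac12)N$ members.

\subsection{Two Counting Lemmas}

Call $S\subseteq[n]$ a \textit{cover} if $|F\cap S|\geq d-1$ for every $F\in\F$. We find a small cover by the standard branching argument, in the style of Erd\H{o}s and Lov\'asz~\cite{EL}; it is used for the same purpose in~\cite{CLW}.

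\begin{lemma}\label{lemma:cover}
If $|\F|>N$, then $\F$ has a cover of size $d$.
\end{lemma}

\begin{proof}
Every member of $\F$ is a cover by Lemma~\ref{lemma:pairs}, and no set of size at most $d-1$ is a cover, by non-triviality. So a smallest cover $D$ has size $d+j$ with $0\leq j\leq k-d$. For each set $S$ with $|S|<d+j$, fix $F_S\in\F$ with $|F_S\cap S|\leq d-2$. By Lemma~\ref{lemma:pairs}, every member containing $S$ also contains a point of $F_S\setminus S$.

Hence every member of $\F$ contains a $(d+j)$-set built as follows: start with a $(d-1)$-subset of $D$, and $j+1$ times add to the current set $S$ a point of $F_S\setminus S$. There are $\binom{d+j}{j+1}\leq k^{j+1}$ ways to start, and at most $k$ choices at each step. By~\eqref{eq:count},
\[ N<|\F|\leq k^{2j+2}\cdot k^{-4j}N=k^{2-2j}N, \]
and so $j=0$.
\end{proof}

Families $\G_1,\dots,\G_d$ are \textit{cross-intersecting} if $G\cap G'\neq\emptyset$ whenever $G\in\G_i$, $G'\in\G_j$ and $i\neq j$.

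\begin{lemma}\label{lemma:cross}
Let $\G_1,\dots,\G_d\subseteq\binom{[d+1,n]}{k-d+1}$ be non-empty and cross-intersecting, with $\G_d$ of largest size. Suppose that no point lies in every set of $\G_1\cup\dots\cup\G_d$. Put $\G=\G_1\cup\dots\cup\G_{d-1}$ and $K=\bigcap\G$. Then
\[ |\G_1|+\dots+|\G_d|\leq\big(|K|+\tfrac12\big)N. \]
\end{lemma}

\begin{proof}
Adding $[d-1]$ to each set and applying~\eqref{eq:count}, we see that at most $N$ sets of $\G_i$ contain a given point, and at most $k^{-4}N$ contain a given pair.

Fix $G\in\G$, and for each $x\in G\setminus K$ fix $G_x\in\G$ omitting $x$. A set in $\G_d$ either meets $K$, or contains some $x\in G\setminus K$ together with a point of $G_x$. There are at most $k^2$ such pairs, so
\[ |\G_d|\leq|K|N+k^{-2}N. \]
As $dk^{-2}<\frac12$, it remains to show that $|\G_i|\leq k^{-2}N$ for $i<d$. If $K=\emptyset$, this follows from $|\G_i|\leq|\G_d|$. Otherwise take $x\in K$. By hypothesis some $G'\in\G_d$ omits $x$. Every set in $\G_i$ contains $x$ and a point of $G'$, and so $|\G_i|\leq k\cdot k^{-4}N$.
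\end{proof}

\subsection{Application to Non-trivial $d$-wise Intersecting Families}

We now combine the two lemmas. The last paragraph of the proof below has counterparts in~\cite{OV,ZF,CLLW}.

\begin{prop}\label{prop:structure}
If $|\F|>(k-d+\frac12)N$, then $\F$ is contained in $\A(k,d)$, $\B(k,d)$ or $\HM(k,d)$, or else $d=2$ and $\F\subseteq\J_c(k)$ for some $2\leq c\leq k-1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:cover}, we may assume that every member of $\F$ omits at most one point of $[d]$. For $i\in[d]$, let
\[ \G_i=\{F\setminus[d]: F\in\F,\ i\notin F\}\subseteq\binom{[d+1,n]}{k-d+1}. \]
Each $\G_i$ is non-empty because $\F$ is non-trivial. Given $G_i\in\G_i$ for each $i\in[d]$, the $d$ distinct members $([d]\setminus\{i\})\cup G_i$ of $\F$ have no common point in $[d]$. Therefore
\begin{equation}\label{eq:cross}
G_1\cap\dots\cap G_d\neq\emptyset,
\end{equation}
and in particular $\G_1,\dots,\G_d$ are cross-intersecting.

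If some point, say $d+1$, lies in every set of $\G_1\cup\dots\cup\G_d$, then $\F\subseteq\A(k,d)$. Otherwise relabel $[d]$ so that $\G_d$ is largest, and let $\G$ and $K$ be as in Lemma~\ref{lemma:cross}. At most $N$ members of $\F$ contain $[d]$, so
\[ \big(k-d+\tfrac12\big)N<|\F|\leq N+\big(|K|+\tfrac12\big)N. \]
Thus $|K|\geq k-d$, and we may assume that $[d+1,k]\subseteq K$. Each set in $\G$ has just one further point, so after relabelling $[k+1,n]$,
\[ \G=\{[d+1,k]\cup\{y\}: y\in Y\},\qquad\text{where } Y=[k+1,k+c]\text{ and }c\geq1. \]
Every $F\in\F$ is now of one of three types:
\begin{enumerate}
\item[(I)] $F=([k]\setminus\{i\})\cup\{y\}$ with $i\in[d-1]$ and $y\in Y$;
\item[(II)] $[d-1]\subseteq F$ and $F\cap[d,k]\neq\emptyset$;
\item[(III)] $F\cap[k]=[d-1]$ and $Y\subseteq F$.
\end{enumerate}
Indeed, a member omitting a point of $[d-1]$ is of type (I). If $F\cap[k]=[d-1]$, then $F\setminus[d]$ lies in $\G_d$ and so meets every set in $\G$, which forces $Y\subseteq F$. All other members are of type (II).

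If $c=1$, then $\F\subseteq\HM(k,d)$. If type (III) does not occur, then $\F\subseteq\B(k,d)$. So suppose that $c\geq2$ and that some $F\in\F$ is of type (III). If $d\geq3$, then $\G_1,\dots,\G_{d-1}$ are at least two non-empty families whose union has at least two sets, so we may choose $G_i\in\G_i$ for $i<d$, not all equal. Their intersection is $[d+1,k]$, which is disjoint from $G_d=F\setminus[d]$, contrary to~\eqref{eq:cross}. Hence $d=2$. Then $c\leq k-1$ because $\{1\}\cup Y\subseteq F$, and $\F\subseteq\J_c(k)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to compare the outcomes of Proposition~\ref{prop:structure}, using parts (a)--(d) of Lemma~\ref{lemma:sizes}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (a), both $|\HM|$ and $|\B|$ exceed $(k-d+\frac12)N$, and by (c) so does $|\A|$ when $2d\geq k$. Thus there is nothing to prove unless $|\F|>(k-d+\frac12)N$. By Proposition~\ref{prop:structure} and (b), one of the following then holds:
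\begin{enumerate}
\item[(1)] $\F\subseteq\HM$ or $\F\subseteq\A$;
\item[(2)] $k\geq d+2$ and $\F\subseteq\B$;
\item[(3)] $d=2$ and $\F\subseteq\J_c$ for some $2\leq c\leq k-1$.
\end{enumerate}
In cases 2 and 3 we have $|\F|<|\HM|$, by (b) and (d). This proves the upper bound and the statement about equality.

Suppose that $2d\geq k$. In cases 2 and 3 we also have $|\F|\leq|\B|\leq|\A|$ by (c) and (d), since $k\leq4$ in case 3. So $|\F|>\min\{|\HM|,|\A|\}$ leaves only case 1, which proves (i).

Suppose that $2d<k$ and $|\F|>|\B|$. By (c), $\F$ is contained in neither $\A$ nor $\B$. So $\F\subseteq\HM$ unless we are in case 3, where $d=2$ and $|\F|\leq|\J_2|$ by (d). As $\HM(k,2)=\J_1(k)$, this proves (ii) and (iii).
\end{proof}

\section{Concluding Remarks}

The threshold $k^5$ was chosen so that the single estimate~\eqref{eq:count} suffices throughout Section~\ref{sec:method}. Smaller thresholds are known through the deeper results mentioned in the introduction: see~\cite{BL} for the upper bound and~\cite{CLLW} for stability.

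The decomposition in Proposition~\ref{prop:structure} also explains why there are two extremal families. Shi, Frankl and Qian~\cite{SFQ} proved that if $m\geq2\ell$, then $d$ non-empty cross-intersecting families of $\ell$-subsets of an $m$-set have total size at most
\[ \max\Big\{\binom m\ell-\binom{m-\ell}{\ell}+d-1,\ \ d\binom{m-1}{\ell-1}\Big\}. \]
For $m=n-d$ and $\ell=k-d+1$, the two terms are exactly $|\HM(k,d)|-N$ and $|\A(k,d)|-N$. We did not use their theorem. Lemma~\ref{lemma:cross} is an elementary substitute for large $n$, and it yields stability because its bound keeps track of $|K|$.

\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede, L. H. Khachatrian, The complete nontrivial-intersection theorem for systems of finite sets, J. Combin. Theory Ser. A, 76, 1996, 121--138.

\bibitem{BL} J. Balogh, W. Linz, Short proofs of three results about intersecting systems, arXiv:2104.00778, 2021.

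\bibitem{CLLW} M. Cao, M. Lu, B. Lv, K. Wang, Some intersection theorems for finite sets, arXiv:2205.10789, 2022.

\bibitem{CLW} M. Cao, B. Lv, K. Wang, The structure of large non-trivial $t$-intersecting families of finite sets, European J. Combin., 97, 2021; arXiv:2008.10784.

\bibitem{EKR} P. Erd\H{o}s, C. Ko, R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2), 12, 1961, 313--320.

\bibitem{EL} P. Erd\H{o}s, L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in: Infinite and Finite Sets, North-Holland, 1975, 609--627.

\bibitem{FF} P. Frankl, Z. F\"uredi, Non-trivial intersecting families, J. Combin. Theory Ser. A, 41, 1986, 150--153.

\bibitem{FT} P. Frankl, N. Tokushige, Weighted non-trivial multiply intersecting families, Combinatorica, 26, 2006, 37--46.

\bibitem{HK} J. Han, Y. Kohayakawa, The maximum size of a non-trivial intersecting uniform family that is not a subfamily of the Hilton--Milner family, Proc. Amer. Math. Soc., 145, 2017, 73--87.

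\bibitem{HM} A. J. W. Hilton, E. C. Milner, Some intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2), 18, 1967, 369--384.

\bibitem{OV} J. O'Neill, J. Verstra\"ete, Non-trivial $d$-wise intersecting families, arXiv:1911.01031, 2019; J. Combin. Theory Ser. A, 178, 2021, 105369.

\bibitem{SFQ} C. Shi, P. Frankl, J. Qian, On non-empty cross-intersecting families, Combinatorica, 42, 2022, 1513--1525.

\bibitem{WL} J. Wen, B. Lv, Structure of large $t$-intersecting families I: Stability for the Hilton--Milner--Frankl theorem, arXiv:2608.14197, 2026.

\bibitem{ZF} M. Zhang, T. Feng, The structure of maximal non-trivial $d$-wise intersecting uniform families with large sizes, arXiv:2207.01049, 2022.

\end{thebibliography}
\end{document}
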